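\documentclass[12pt]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Pseudocharacters without a Prescribed Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

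\begin{abstract}
The theories of pseudocharacters due to Wiles, Taylor and V.~Lafforgue begin with a reductive group and take their defining identities from its invariant theory. Weidner showed that such a theory is described by a finitely generated FFG-algebra, a functor from free groups to commutative rings. We prove a converse, in which the identities are arbitrary and the group is recovered from them. Working in characteristic $0$, let $T$ be a class function on a finitely generated group which is a character of degree $N$ on each cyclic subgroup. We show that $T$ is a linear combination of characters as soon as it belongs to some FFG-algebra of finite type. From this we deduce an axiomatic description of Lafforgue's algebras: a finitely generated, irreducible, normal FFG-algebra which is integral over one such function is the algebra of conjugation invariants of a connected reductive group, up to a finite group of outer automorphisms. With no distinguished function, we show that every finitely generated irreducible FFG-algebra of subquadratic dimension growth comes from a linear algebraic group. The exponent $2$ is sharp.
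\end{abstract}

\maketitle

\section{Introduction}

Wiles \cite{wiles} and Taylor \cite{taylor} found that a representation can be constructed by writing down its trace. Let $k$ be an algebraically closed field of characteristic $0$, let $\Gamma$ be a group, and let $T:\Gamma\to k$ be a class function with $T(1)=N$. Taylor's theorem says that $T$ is the character of an $N$-dimensional representation if and only if it satisfies the Frobenius identity, an explicit polynomial relation among the values of $T$ on products of $N+1$ elements. V.~Lafforgue \cite{lafforgue} replaced $GL_N$ by a reductive group $G$, using all of the invariant rings $k[G^n]^{\Ad G}$ at once.

Weidner \cite{weidner} organized these rings into an \emph{FFG-algebra}. This is a sequence of commutative algebras $A^n$, thought of as functions of $n$ group elements, in which one can substitute words for the variables. A pseudocharacter is then a morphism from $A$ to the FFG-algebra of all functions on the powers of $\Gamma$. He showed that $k[G^\bullet]^{\Ad G}$ is finitely generated, and he wrote down identities for the classical groups.

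In this work, and in later developments such as \cite{bhkt,emerson_morel,quast,glr}, the group $G$ is given and the identities are derived from it. But \emph{every} system of polynomial identities for functions on a group defines an FFG-algebra. This raises the opposite question. Which systems of identities force their solutions to come from representations, and are there any theories of pseudocharacters besides Lafforgue's?

Our first theorem shows that the particular form of the Frobenius identity matters only on cyclic subgroups. Beyond that, any identities which give finitely generated rings will do. Call a class function a \emph{cyclic character of degree $N$} if its restriction to each cyclic subgroup is the character of an $N$-dimensional representation. Say that $A$ has \emph{finite type} if each $A^n$ is a finitely generated $k$-algebra.

\begin{thm}\label{thm_function}
Let $\Gamma$ be a finitely generated group, let $K\supset k$ be an algebraically closed field, and let $T:\Gamma\to K$ be a cyclic character. Suppose that $T$ is the image of an element of $A^1$ under a morphism $A\to\Map(\Gamma^\bullet,K)$, for some FFG-algebra $A$ of finite type. Then $T$ is a finite $K$-linear combination of characters of finite-dimensional representations of $\Gamma$.
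\end{thm}

For instance, the hypothesis holds if for each $n$ the functions $T(w(x_1,\dots,x_n))$, with $w$ running over all words, generate a finitely generated algebra.

Our main result identifies the FFG-algebra itself. The terms in it are defined in Section \ref{sec_definitions}.

\begin{thm}\label{thm_main}
The following conditions on an FFG-algebra $A$ are equivalent.
\begin{enumerate}[(a)]
\item $A$ is finitely generated, irreducible and normal, and it is integral over a cyclic character $T\in A^1$.
\item $A\cong k[G^\bullet]^H$, where $G$ is a connected reductive group over $k$, and $H\subset\Aut(G)$ contains $\Inn(G)$ with finite index.
\end{enumerate}
Given $T$ as in (a), the isomorphism in (b) can be chosen to carry $T$ to a virtual character of $G$, and the rank of $G$ is at most the degree of $T$.
\end{thm}

Condition (a) mentions no algebraic group and no representation of a noncyclic group. In the language of automorphic forms, where $A$ indexes the excursion operators, it asks for Satake parameters over which all the other operators are integral. It implies that the $A$-pseudocharacters of an arbitrary group are the same as its semisimple homomorphisms into $G$, up to the action of $H$ (Corollary \ref{cor_bijection}).

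The function $T$ can be traded for a bound on dimensions. Non-reductive groups then appear as well.

\begin{thm}\label{thm_growth}
Let $A$ be a finitely generated irreducible FFG-algebra with $\liminf_n(\dim A^n)/n^2=0$. Then there are an integer $r$ and a connected linear algebraic group $G$ over $K_r=\Frac A^r$ such that
\[
K_r\otimes_{A^r}A^{r+n}\cong K_r[G^n]\qquad\text{for all }n\ge0.
\]
In particular $\dim A^{r+n}=\dim A^r+n\dim G$. Moreover, there is an $M$ such that every $A$-pseudocharacter of every group consists of regular functions of a representation of dimension at most $M$.
\end{thm}

The closest earlier results known to us are those of Vinberg \cite{vinberg} and Lawton--Sikora \cite{lawton_sikora}, who compare the invariants of a given reductive group with the subalgebra generated by characters of words. We use Vinberg's finiteness theorem once the group has been found. Two of our methods are adapted from other settings. That an algebraic dependence should produce an algebraic group is the principle behind the group configuration theorem of Zilber and Hrushovski \cite[Chapter 5]{pillay}, although we use an elementary argument in its place. The study of automorphism groups of varieties on $p$-adic discs goes back to Bass--Lubotzky \cite{bass_lubotzky}, and was developed by Bell \cite{bell}, Poonen \cite{poonen} and Cantat--Xie \cite{cantat_xie}.

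Section \ref{sec_general} contains a criterion for a function to be a matrix coefficient, together with a study of the generic pseudocharacter of an FFG-algebra. These give Theorem \ref{thm_growth}.

In Section \ref{sec_cyclic} we attach a $p$-adic Lie group to any pseudocharacter of a finitely generated group. For a cyclic character, we show that the relevant quotient of its Lie algebra is reductive, and we use the Ax--Schanuel theorem to show that the weights are rational. This gives Theorem \ref{thm_function}.

Section \ref{sec_application} combines these results to prove Theorem \ref{thm_main}, and ends with counterexamples for weaker hypotheses.

\section{General Results on FFG-algebras}\label{sec_general}

Section \ref{sec_definitions} fixes terminology, and Section \ref{sec_criterion} gives the criterion for matrix coefficients. In Section \ref{sec_generic} we pass from groups attached to individual pseudocharacters to a single group attached to $A$. Section \ref{sec_fields} compares $A$ with the invariants of that group. Throughout, $k$ is algebraically closed of characteristic $0$, and $F_n$ is the free group on $x_1,\dots,x_n$.

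\subsection{FFG-algebras and their pseudocharacters}\label{sec_definitions}

An \emph{FFG-algebra} is a functor $A$ from finitely generated free groups, including the trivial group, to commutative $k$-algebras. Put $A^n=A(F_n)$. For $f\in A^a$ and $w_1,\dots,w_a\in F_n$, write $f(w_1,\dots,w_a)\in A^n$ for the image of $f$ under $x_i\mapsto w_i$. Setting $x_{n+1}=1$ shows that $A^n$ is a retract of $A^{n+1}$. So $A^n\subset A^{n+1}$, and the Krull dimension $\dim A^n$ is nondecreasing. The basic examples are $k[G^\bullet]$ for a linear algebraic group $G$, its invariants under a group of automorphisms of $G$, and $\Map(\Gamma^\bullet,K)$ for a group $\Gamma$ and a field $K\supset k$.

\begin{defn}
Let $A$ be an FFG-algebra.
\begin{enumerate}[(i)]
\item $A$ is \emph{finitely generated} if there are $f_1,\dots,f_m\in A^a$ such that each $A^n$, $n\ge1$, is generated as a $k$-algebra by the elements $f_l(x_{i_1},\dots,x_{i_a})$. This is finite generation as an FI-algebra in the sense of \cite{weidner}. It implies finite type.
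\item $A$ is \emph{irreducible} if $A^0=k$ and each $A^n$ is a domain. It is \emph{normal} if these domains are integrally closed.
\item If $A$ is irreducible, then $T\in A^1$ is a \emph{cyclic character of degree $N$} if $T(x_1x_2)=T(x_2x_1)$ and
\[
T(x_1^j)=\mu_1^j+\dots+\mu_N^j\qquad(j\in\Z)
\]
for some nonzero $\mu_i$ in an algebraic closure of $\Frac A^1$.
\item $A$ is \emph{integral over $T$} if each $A^n$ is integral over $k[T(w):w\in F_n]$.
\end{enumerate}
\end{defn}

An \emph{$A$-pseudocharacter} of $\Gamma$ over $K$ is a morphism $\Theta:A\to\Map(\Gamma^\bullet,K)$. We write $\Theta_f$ for the image of $f$. In (iii), the $\mu_i^{\pm1}$ are integral over $A^1$ by Newton's identities. So any homomorphism from $A^1$ to an algebraically closed field extends to them, and $\Theta_T$ is a cyclic character in the sense of the introduction.

Suppose $\Gamma$ is generated by $\gamma_1,\dots,\gamma_r$. Let $B_\Theta^n\subset\Map(\Gamma^n,K)$ be the $K$-algebra generated by the functions $x\mapsto\Theta_f(x,\gamma_1,\dots,\gamma_r)$ for $f\in A^{n+r}$. It is stable under left and right translation by $\Gamma^n$, and it is finitely generated if $A$ has finite type.

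A function $\varphi$ on a group is \emph{representative} if the matrix $(\varphi(xy))_{x,y}$ has finite rank. Equivalently, $\varphi$ is a matrix coefficient of a finite-dimensional representation. We call $\Theta$ \emph{algebraic} if every $\Theta_f$ is representative.

Now let $A$ be finitely generated, with generators $f_l$. The \emph{slices} of $\Theta$ are the functions
\begin{equation}\label{eq_slice}
x\longmapsto\Theta_{f_l}(\delta_1,\dots,\delta_{i-1},\ \delta x^{\pm1}\delta',\ \delta_{i+1},\dots,\delta_a)
\end{equation}
on $\Gamma$, with parameters $\delta,\delta',\delta_j\in\Gamma$. Let $V_\Theta$ be the span of $1$ and the slices. It is stable under translations and inversion, and it is finite-dimensional exactly when $\Theta$ is algebraic.

In that case, let $\rho_\Theta:\Gamma\to GL(V_\Theta)$ be right translation, and let $G_\Theta$ be the Zariski closure of the image. Pullback along $\rho_\Theta$ identifies $K[G_\Theta]$ with the algebra generated by $V_\Theta$. Since $\Theta_{f_l}\in V_\Theta^{\otimes a}$, there is a unique morphism
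\[
\iota_\Theta:A\to K[G_\Theta^\bullet]\qquad\text{with}\qquad\Theta_f=\iota_\Theta(f)\circ\rho_\Theta .
\]
A slice depends regularly on its parameters in $G_\Theta$. So $V_\Theta$ is already spanned by $1$ and the slices whose parameters lie in any given Zariski dense subgroup.

\subsection{A criterion for matrix coefficients}\label{sec_criterion}

A representative function satisfies a determinantal relation $\det(\varphi(x_iy_j))=0$. In the presence of finite generation, any relation at all is enough.

\begin{prop}\label{prop_criterion}
Let $\Delta$ be a group and $K$ a field. Let $B\subset\Map(\Delta,K)$ be a finitely generated subalgebra stable under left and right translation, and let $\varphi\in B$. Suppose that for some $n$ the $n^2$ functions $\varphi(x_iy_j)$ on $\Delta^{2n}$ are algebraically dependent over $K$. Then $\varphi$ is representative.
\end{prop}

\begin{proof}
We may assume that $K$ is algebraically closed. Evaluation maps $\Delta$ onto a dense subset of $Y=\Spec B$, on which translations act transitively. Some point of this subset lies on only one irreducible component of $Y$, and hence all of them do. So the components partition $\Delta$ into finitely many sets, which are permuted by left and right translations. These are the cosets of a normal subgroup $\Delta^\circ$ of finite index, and $B|_{\Delta^\circ}$ is a domain. It suffices to prove that each function $x\mapsto\varphi(\delta x\delta')$ is representative on $\Delta^\circ$, and these functions satisfy the same relation as $\varphi$. We may therefore assume that $B$ is a domain.

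Choose a minimal algebraically dependent subfamily of the $\varphi(x_iy_j)$, say containing $\varphi(x_1y_1)$. Write a relation as $\sum_{l=0}^eP_l\,\varphi(x_1y_1)^l=0$, where $e\ge1$, the $P_l$ are polynomials in the other members, and $P_e\neq0$. By minimality, $P_e$ is a nonzero function on $\Delta^{2n}$. Fix all variables other than $x_1,y_1$ so that it remains nonzero. Each of the other members becomes a translate of $\varphi(x_1)$, a translate of $\varphi(y_1)$, or a constant. We obtain
\begin{equation}\label{eq_relation}
\sum_{l=0}^eb_l(x,y)\,\varphi(xy)^l=0,\qquad b_l\in B\otimes B,\quad b_e\ne0.
\end{equation}
The set $U=\{y\in\Delta:b_e(\cdot,y)\neq0\}$ is nonempty, and open in the topology induced from $Y$.

Embed the normalization of $Y$ as an open subset of a normal projective variety. Let $v_1,\dots,v_q$ be the valuations of the prime divisors in the complement. All the $b_l(\cdot,y)$ lie in one finite-dimensional subspace of $B$, and each $v_i$ takes finitely many values on the nonzero elements of that subspace. Write $\varphi_y(x)=\varphi(xy)$. For $y\in U$, equation \eqref{eq_relation} gives
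\[
v_i(\varphi_y)\ \ge\ \min_{l<e}\frac{v_i(b_l(\cdot,y))-v_i(b_e(\cdot,y))}{e-l},
\]
which is bounded below independently of $y$. Regular functions on $Y$ with poles of bounded order at infinity form a finite-dimensional space. So the $\varphi_y$ with $y\in U$ span a finite-dimensional space $W$.

Since $Y$ is Noetherian, finitely many translates $\delta U$ cover $\Delta$. For $u\in U$ we have $\varphi_{\delta u}(x)=\varphi_u(x\delta)$. Thus every $\varphi_y$ lies in the sum of finitely many translates of $W$.
\end{proof}

\subsection{The generic pseudocharacter}\label{sec_generic}

In this subsection $A$ is finitely generated and irreducible. Put $K_r=\Frac A^r$, and let $\Omega$ be an algebraic closure of $\bigcup_rK_r$. The \emph{generic pseudocharacter} $\Theta^{(r)}$ of $F_r$ over $K_r$ is defined by
\[
\Theta^{(r)}_f(w_1,\dots,w_n)=f(w_1,\dots,w_n).
\]
When it is algebraic, we write $V_r,G_r,\rho_r,\iota_r$ for the associated objects.

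\begin{lemma}\label{lem_connected}
If $\Theta^{(r)}$ is algebraic, then $G_r$ is connected.
\end{lemma}

\begin{proof}
It is enough to show that a function $b\in K_r[G_r]$ which vanishes on a finite index subgroup of $F_r$ vanishes on $F_r$. After clearing denominators, $b(\gamma)=g(\gamma,x_1,\dots,x_r)\in A^r$ for some $g\in A^{1+r}$.

For any free group $F$, let $\mf m$ denote the kernel of $A(F)\to A^0=k$. We may take the generators $f_l\in A^a$ to lie in $\mf m$. Fix $e\ge1$, put $D=ae$, and let $F$ be free on $y_0,\dots,y_D,x_1,\dots,x_r$. Then $A(F)/\mf m^e$ is spanned by elements which each involve fewer than $D$ of these letters. For $I\subset\{1,\dots,D\}$, let $\pi_I$ be the substitution setting $y_i=1$ for $i\in I$. The operator $\sum_I(-1)^{|I|}\pi_I$ kills every element which omits one of $y_1,\dots,y_D$, so its image lies in $\mf m^e$.

Apply this operator to $g(y_0y_1\cdots y_D,x_1,\dots,x_r)$, and then substitute $y_0=\gamma^j$ and $y_1=\dots=y_D=\gamma$. We find that the $D$th difference of $j\mapsto b(\gamma^j)$ vanishes in $A^r/\mf m^e$. So this function is a polynomial in $j$. It vanishes for infinitely many $j$, hence also for $j=1$. By Krull's intersection theorem in the Noetherian domain $A^r$, we get $b(\gamma)=0$.
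\end{proof}

\begin{prop}\label{prop_stable}
Suppose that every $\Theta^{(r)}$ is algebraic and that $\dim G_r$ is bounded. Choose $r$ with $\dim G_r$ maximal, and put $G=G_r$ and $\iota=\iota_r$. Then:
\begin{enumerate}[(i)]
\item $\iota:A\to K_r[G^\bullet]$ is injective;
\item $K_r\otimes_{A^r}A^{r+n}\cong K_r[G^n]$ for all $n$;
\item every $A$-pseudocharacter $\Theta$ of every group is algebraic, with $\dim V_\Theta\le\dim V_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend scalars to $\Omega$, and let $s\ge r$. Every slice of $\Theta^{(r)}$ is the restriction of a slice of $\Theta^{(s)}$. Hence the closure of $\rho_s(F_r)$ in $G_s$ maps onto $G_r$, and its dimension is at least $\dim G_s$. By Lemma \ref{lem_connected}, $\rho_s(F_r)$ is dense in $G_s$. It follows that restriction from $F_s$ to $F_r$ is injective on $V_s$, and that the slices with parameters in $F_r$ suffice to span $V_s$. So restriction identifies $V_s$ with $V_r$, and thereby $G_s$ with $G$ and $\iota_s$ with $\iota$.

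The $\rho_s$ therefore fit together to give $\rho:\bigcup_sF_s\to G(\Omega)$, with
\begin{equation}\label{eq_generic}
f(w_1,\dots,w_n)=\iota(f)(\rho(w_1),\dots,\rho(w_n))
\end{equation}
for all $f\in A^n$ and all words $w_i$. Taking $w_i=x_i$ proves (i).

For (ii), send $f\in A^{r+n}$ to $\iota(f)(\rho(x_1),\dots,\rho(x_r),-)\in K_r[G^n]$. By \eqref{eq_generic}, this is an injective map of $A^r$-algebras. Its image contains the slices in each of the $n$ variables, and these generate $K_r[G^n]$ over $K_r$.

For (iii), consider the matrix of values of $1$ and the slices of $\Theta$. A given minor involves finitely many elements of $\Gamma$. So it is the image, under a homomorphism $A^s\to K$, of the corresponding minor for some $\Theta^{(s)}$ with $s\ge r$. The latter vanishes if its size exceeds $\dim V_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_growth}]
The hypothesis and the monotonicity of $\dim A^n$ give, for each positive integer $c$, some $n$ with $\dim A^{cn}<n^2$.

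Take $c=2a$, and let $\mathbf x_i,\mathbf y_j$ ($1\le i,j\le n$) be disjoint $a$-tuples of letters. The $n^2$ elements $f_l(\mathbf x_i\mathbf y_j)$ of $A^{2an}$ are algebraically dependent. Proposition \ref{prop_criterion}, applied to $B^a_{\Theta^{(r)}}$, shows that each $\Theta^{(r)}$ is algebraic.

Now take $c=a+2$ and a corresponding $n$. The slices \eqref{eq_slice} come in $2am$ families $S(x;\boldsymbol\delta)$, with $S\in A^{a+2}$ and $\boldsymbol\delta\in F_r^{a+1}$. Suppose that $n$ members $S(x;\boldsymbol\delta_j)$ of one family were algebraically independent. Then the $n^2$ functions $S(x_i;\boldsymbol\delta_j)$ on $F_r^n$ would be independent, and hence so would the $n^2$ elements $S(x_i;\mathbf y_j)$ of $A^{(a+2)n}$. This is impossible, so $\dim G_r\le2am(n-1)$ for every $r$. Proposition \ref{prop_stable} now gives the theorem.
\end{proof}

\subsection{Fields of invariants}\label{sec_fields}

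Let $G$ be a connected linear algebraic group over $k$, and let $A\subset k[G^\bullet]$ be a finitely generated FFG-subalgebra. The inclusion is a pseudocharacter of $G(k)$. Let $V$ be the span of $1$ and its slices, and assume that $V$ generates $k[G]$.

Let $H$ be the group of automorphisms of $G$ which fix every element of $A$. These automorphisms preserve $V$. So $H$ consists of the elements of $GL(V)$ which preserve the closed subvariety $G\subset V^*$, its multiplication, and the generators of $A$. These are closed conditions. Hence $H$ is an algebraic group, and its points over an algebraically closed extension of $k$ have the same description.

\begin{prop}\label{prop_fields}
Suppose that some $n$-tuple of points of $G$, over some extension field, generates a Zariski dense subgroup. Then $\Frac A^n=k(G^n)^H$.
\end{prop}

\begin{proof}
Let $L$ be an algebraic closure of $k(G^n)$, and let $g:F_n\to G(L)$ be the generic tuple. Its image is dense. Indeed, for each finite-dimensional subspace of $k[G]$, injectivity of evaluation on the words in a tuple is an open condition on the tuple, and by hypothesis it is nonempty.

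Let $\sigma\in\Aut(L/\Frac A^n)$, and put $g'=\sigma(g)$. Then $g$ and $g'$ have dense images and define the same $A$-pseudocharacter of $F_n$. The pullback maps $g^*,g'^*:L[G]\to\Map(F_n,L)$ are injective and respect comultiplication. They have the same image, namely the algebra generated by the slices of this pseudocharacter. So $g'=h\circ g$ for an automorphism $h$ of $G_L$. By density $h$ fixes $A$, that is, $h\in H(L)$.

For $\varphi\in k(G^n)^H$ we get $\sigma(\varphi)=\varphi(g')=\varphi(g)=\varphi$. As $\sigma$ was arbitrary, $\varphi\in\Frac A^n$. The other inclusion is clear.
\end{proof}

\section{Cyclic Characters}\label{sec_cyclic}

This section proves Theorem \ref{thm_function}. No bound on $\dim A^n$ is assumed, so the relation needed in Proposition \ref{prop_criterion} must be found in another way. Section \ref{sec_padic} makes $T$ into an analytic function on a $p$-adic Lie group. Section \ref{sec_lie} determines its Taylor series, and Section \ref{sec_proof} returns to $\Gamma$.

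\subsection{A \texorpdfstring{$p$}{p}-adic Lie group}\label{sec_padic}

We use three known results, with $p$ odd.
\begin{itemize}
\item (Cassels \cite{cassels}.) A finitely generated domain of characteristic $0$ embeds in $\Z_p$ for infinitely many $p$.
\item (Lazard; see \cite[Chapters 4, 7--9]{ddms}.) Let $\cG$ be a torsion-free pro-$p$ group in which the closed subgroup $\cG^p$ generated by $p$th powers is open and contains all commutators. Such a group is called \emph{uniform}. It is a $p$-adic Lie group, and it is linear over $\Q_p$. If $\eta_1,\dots,\eta_e$ lift a basis of $\cG/\cG^p$, then $(j_1,\dots,j_e)\mapsto\eta_1^{j_1}\cdots\eta_e^{j_e}$ is an analytic isomorphism $\Z_p^e\to\cG$.
\item (Bell, Poonen \cite[Theorem 1]{poonen}.) Let $\psi\in\Z_p\langle u_1,\dots,u_d\rangle^d$ be congruent to the identity modulo $p$. Then its iterates $\psi^j(u)$ are interpolated by an element of $\Z_p\langle u_1,\dots,u_d,j\rangle^d$.
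\end{itemize}

\begin{prop}\label{prop_padic}
Let $\Gamma$ be finitely generated, and let $K$ have characteristic $0$. Suppose that $b_1,\dots,b_m:\Gamma\to K$ generate a $K$-algebra which is stable under left and right translation. Then their values lie in a subfield $K_0$ which embeds in some $\Q_p$ in such a way that the following holds. There are a subgroup $\Gamma'$ of finite index and a homomorphism $\pi:\Gamma'\to\cG$, with dense image in a uniform pro-$p$ group, such that
\begin{enumerate}[(i)]
\item each $b_i|_{\Gamma'}$ is the pullback of an analytic function on $\cG$;
\item $\ker\pi=\{\eta\in\Gamma:b_i(\eta)=b_i(1)\text{ for all }i\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Express the left and right translates of the $b_i$, by the generators of $\Gamma$ and their inverses, as polynomials in the $b_i$. Let $R\subset K$ be the ring generated by the coefficients and the $b_i(1)$, and put $K_0=\Frac R$. Then $R[b_1,\dots,b_m]$ is stable under translations, so the $b_i$ take values in $R$. Each element of $\Gamma$ thus gives an $R$-point of $\cY=\Spec R[b_1,\dots,b_m]$.

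These points are dense in the generic fibre, which is reduced, and translations permute them transitively. So the generic fibre is smooth at all of them. After inverting an element of $R$, we may assume that $\cY$ is smooth over $R$ along the section given by $1\in\Gamma$. Embed $R$ in $\Z_p$ with $p$ odd. The completed local ring of $\cY_{\Z_p}$ at the reduction of this section is $\Z_p[[t_1,\dots,t_d]]$, with the section given by $t=0$.

Since $\cY(\F_p)$ is finite, the elements $\eta\in\Gamma$ whose point is congruent to that of $1$ form a subgroup of finite index. This subgroup acts on $\Z_p[[t]]$ by both left and right translation. Let $\Gamma_0$ be the finite index subgroup whose left action is trivial modulo $(p,t)^3$. For $\eta\in\Gamma_0$, let $t(\eta)\in(p\Z_p)^d$ be the coordinates of its point. Left translation by $\eta$ has the form $t\mapsto t+\varepsilon_\eta(t)$, where the entries of $\varepsilon_\eta$ lie in $(p,t)^3$ and $\varepsilon_\eta(0)=t(\eta)$. Hence
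\begin{equation}\label{eq_additive}
|t(\eta\eta')-t(\eta)-t(\eta')|\le p^{-2}\,|t(\eta')|.
\end{equation}

Automorphisms of $\Z_p[[t]]$ act isometrically on $(p\Z_p)^d$, so the pseudometric $|t(\eta)-t(\eta')|$ on $\Gamma_0$ is bi-invariant. The separated completion is a compact group, on which \eqref{eq_additive} still holds. Its balls $\cG_i=\{|t|\le p^{-i}\}$ are open normal subgroups. By \eqref{eq_additive}, the map $p^{-i}t$ identifies $\cG_i/\cG_{i+1}$ with a subgroup $W_i\subset\F_p^d$, and
\[
|t(g^p)-p\,t(g)|\le p^{-2}|t(g)|.
\]
So the completion is a torsion-free pro-$p$ group, and $p$th powers induce inclusions $W_i\subset W_{i+1}$. Choose $i$ beyond which the $W_i$ are constant. Successive approximation gives $\cG_i^p=\cG_{i+1}$, and $\cG_i/\cG_{i+1}$ is abelian. So $\cG=\cG_i$ is uniform. Let $\Gamma'$ be its preimage in $\Gamma_0$.

Choose $\eta_1,\dots,\eta_e\in\Gamma'$ lifting a basis of $\cG/\cG^p$. In the coordinates $u=t/p$, left translation by $\eta_l$ lies in $\Z_p\langle u\rangle^d$ and is the identity modulo $p$. Also $b_i\in\Z_p[[t]]\subset\Z_p\langle u\rangle$. By the Bell--Poonen theorem, $b_i(\eta_1^{j_1}\cdots\eta_e^{j_e})$ is analytic in $(j_1,\dots,j_e)$. This proves (i).

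Finally, suppose $b_i(\eta)=b_i(1)$ for all $i$. The same equality then holds for all translates of the $b_i$, so $\eta$ acts trivially on $\cY$ and lies in $\ker\pi$. Conversely, $t(\eta)=0$ implies $b_i(\eta)=b_i(1)$. This proves (ii).
\end{proof}

This already gives an analogue of Taylor's statement about kernels, valid for every finitely generated FFG-algebra. Let $\ker\Theta$ be the largest normal subgroup of $\Gamma$ such that $\Theta$ factors through the quotient.

\begin{cor}\label{cor_kernel}
If $\Theta$ is an $A$-pseudocharacter of a finitely generated group $\Gamma$, and $A$ has finite type, then $\Gamma/\ker\Theta$ has a faithful finite-dimensional representation over some $\Q_p$.
\end{cor}

\begin{proof}
Apply the proposition to generators of $B^1_\Theta$. By (ii), $\ker\pi=\ker\Theta$. So $\Gamma'/\ker\Theta$ is linear, and we induce a faithful representation of it to $\Gamma/\ker\Theta$.
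\end{proof}

\subsection{Characteristic polynomials on Lie algebras}\label{sec_lie}

Put $C=\overline{\Q}_p$, and let $\mf g$ be a finite-dimensional Lie algebra over $C$. Let $P(t,X)$ be a homogeneous polynomial of degree $N$ on $C\oplus\mf g$ which is monic in $t$ and $\ad$-invariant. Let $p_m(X)$ be the $m$th power sum of its roots in $t$, and define the formal series
\[
E(X)=\sum_{m\ge0}\frac{p_m(X)}{m!}.
\]
For $X,Y\in z\,\mf g[[z]]$ and $w\in F_2$, write $w[X,Y]=\log w(e^X,e^Y)$.

\begin{prop}\label{prop_lie}
Suppose that for all $X,Y\in z\,\mf g[[z]]$, the series $E(w[X,Y])\in C[[z]]$, $w\in F_2$, generate a field of finite transcendence degree over $C$. Let $\mf n$ be the ideal of all $Z\in\mf g$ with $\partial_ZP=0$. Then $\mf g/\mf n$ is reductive. On a Cartan subalgebra of $\mf g/\mf n$ we have $P=\prod_{i=1}^N(t-\lambda_i)$, where the $\lambda_i$ are linear forms taking rational values on the coroots.
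\end{prop}

\begin{proof}
The polynomial $P$ and the hypothesis descend to $\mf g/\mf n$, so we assume $\mf n=0$. The series $E(w^j[X,Y])$, $1\le j\le N$, are the power sums of the $e^\lambda$, where $\lambda$ runs over the roots of $P(t,w[X,Y])$. So the exponentials of the roots, taken over all $w$, also generate a field of finite transcendence degree.

\smallskip\noindent\textbf{Step 1: linearity along certain lines.} Let $X,Z\in\mf g$. Suppose that either $[X,Z]=0$ or $Z$ lies in an abelian ideal $\mf a$. We claim that the roots of $P(t,X+sZ)$ are polynomials of degree at most $1$ in $s$.

First, for $c\in C$ we have
\[
P\bigl(t,\log(e^{zX}e^{zcZ})\bigr)=P\bigl(t,z(X+cZ)\bigr).
\]
This is clear if $[X,Z]=0$. In the other case, the Campbell--Hausdorff formula shows that the logarithm is $z(X+cZ)+[zX,Z']$ for some $Z'\in z\,\mf a[[z]]$. This equals $e^{-\ad Z'}\bigl(z(X+cZ)\bigr)$, and $P$ is invariant.

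Apply the hypothesis to $zX$, $zcZ$ and the words $x_1x_2^l$. Series $e^{\lambda z}$ whose exponents $\lambda\in C$ are $\Q$-linearly independent are algebraically independent. Therefore, for each $c\in C$, the roots of all the polynomials $P(t,X+lcZ)$, $l\ge1$, span a finite-dimensional $\Q$-vector space.

Let $C_0\subset C$ be the algebraic closure of the field generated by the coefficients of $P(t,X+sZ)$. After adding a rational multiple of $Z$ to $X$, we may assume that $s=0$ is not a branch point. Each root is then a series $\phi(s)=\sum c_es^e\in C_0[[s]]$. The series $\phi(ls)$ are algebraic over $C_0(s)$. Embed the field they generate over $C_0(s)$ into $C$, sending $s$ to some $c$ transcendental over $C_0$. By the previous paragraph there is a nontrivial finite relation $\sum_ln_l\,\phi(ls)=0$ with $n_l\in\Z$. So $\sum_ln_ll^e=0$ whenever $c_e\neq0$, and this fails for large $e$. Thus $\phi$ is a polynomial. Since $P$ is homogeneous and monic, $\phi$ has degree at most $1$. This proves the claim, and homogeneity also shows that the slope of $\phi$ is a root of $P(t,Z)$.

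\smallskip\noindent\textbf{Step 2: $\mf g$ is reductive.} Let $Q$ be an irreducible factor of $P$, monic of degree $q$ in $t$. It is invariant, so the sum of its roots is an invariant linear form $\ell$ on $\mf g$. Let $Z$ lie in an abelian ideal. The roots $\alpha$ of $Q$ are algebraic functions on $\mf g$, and by Step 1 each $\partial_Z\alpha$ is a root of $P(t,Z)$, hence a constant. The $\alpha$ are Galois conjugate over $C(\mf g)$, so these constants coincide, and they equal $\ell(Z)/q$.

If moreover $Z\in[\mf g,\mf g]$, then $\ell(Z)=0$, and so $\partial_ZQ=0$ for every $Q$. Then $Z\in\mf n=0$. Thus $[\mf g,\mf g]$ contains no nonzero abelian ideal of $\mf g$. Now let $\mf r$ be the radical of $\mf g$. The ideal $[\mf g,\mf r]$ is nilpotent, and its centre is an abelian ideal of $\mf g$ inside $[\mf g,\mf g]$. Hence $[\mf g,\mf r]=0$, and $\mf g$ is reductive.

A Cartan subalgebra $\mf h$ is now abelian. By Step 1, all directional derivatives of the roots of $P|_{\mf h}$ are constant. So these roots are linear forms $\lambda_i$.

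\smallskip\noindent\textbf{Step 3: the weights are rational.} We use Ax's theorem \cite[Theorem 3]{ax}: if $u_1,\dots,u_n\in zC[[z]]$ are $\Q$-linearly independent, then the $u_i$ and $e^{u_i}$ generate a field of transcendence degree at least $n+1$ over $C$.

Let $(X_+,h,X_-)$ be the $\mf{sl}_2$-triple of a root, and put $c_i=\lambda_i(h)$. By invariance, if an element of this $\mf{sl}_2$ has eigenvalues $\pm\xi$ in the standard representation, then the roots of $P$ at that element are the $c_i\xi$. For $j\ge1$, the matrix $e^{jzX_+}e^{zX_-}$ has trace $2+jz^2$. So its logarithm has eigenvalues $\pm\xi_j$, where
\[
\xi_j\in zC[[z]],\qquad e^{\xi_j}+e^{-\xi_j}=2+jz^2,\qquad\frac{d\xi_j}{dz}=\frac{2\sqrt j}{\sqrt{4+jz^2}}.
\]
These derivatives have different branch points, so the $\xi_j$ are linearly independent over $C$.

Suppose some $c=c_i$ is irrational. Then $\xi_1,\dots,\xi_n,c\xi_1,\dots,c\xi_n$ are linearly independent over $\Q$. By Ax's theorem, the field $C(\xi_j,e^{\xi_j},e^{c\xi_j}:j\le n)$ has transcendence degree at least $2n+1$. The $\xi_j$ contribute at most $n$. The $e^{\xi_j}$ are algebraic over $C(z)$, so they contribute at most $1$. Hence the $e^{c\xi_j}$ are algebraically independent. This holds for every $n$, contradicting the hypothesis for $zX_+$, $zX_-$ and the words $x_1^jx_2$.
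\end{proof}

\subsection{Proof of Theorem \ref{thm_function}}\label{sec_proof}

A cyclic character of degree $N$ satisfies \emph{Newton's identities}. By this we mean the polynomial identities expressing that the $T(g^j)$, $j\ge0$, are the power sums of $N$ numbers. These identities pass to Zariski closures and to $p$-adic closures.

\begin{lemma}\label{lem_reductive}
Let $G$ be a linear algebraic group over an algebraically closed field $K$ of characteristic $0$. Let $T\in K[G]$ be a class function satisfying Newton's identities. Then $T$ is pulled back from $G/R_u(G)$, and its restriction to any torus is a sum of $N$ characters.
\end{lemma}

\begin{proof}
Let $g=g_sg_u$ be a Jordan decomposition. Then $T(g_s^jg_u^l)=\sum_\lambda q_\lambda(l)\lambda^j$ for certain polynomials $q_\lambda$. For $l=j$ this is a sequence of power sums, so the $q_\lambda$ are constant. Hence $T(g)=T(g_s)$.

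Choose a Levi decomposition $G=L\ltimes R_u(G)$, with projection $\varpi:G\to L$. Every semisimple element is conjugate under $R_u(G)$ to an element of $L$, which must be its projection. So $T(g)=T(g_s)=T(\varpi(g)_s)=T(\varpi(g))$.

On a torus, write $T=\sum c_\nu\nu$, and evaluate at the powers of a point where the $\nu$ take distinct values. This shows that the $c_\nu$ are nonnegative integers with sum $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_function}]
Write $T=\Theta_f$, and let $N$ be its degree. Apply Proposition \ref{prop_padic} to generators of $B^1_\Theta$ which include $T$. Then $T$ becomes an analytic class function on $\cG$ satisfying Newton's identities. Near $0$ in the Lie algebra, write
\[
T(\exp X)=\sum_{m\ge0}p_m(X)/m!,
\]
where $p_m$ is an invariant homogeneous polynomial of degree $m$.

We have $T(\exp jX)=\sum_{i=1}^N\mu_i^j$ for integers $j\ge0$, and the $\mu_i\in C$ tend to $1$ as $X\to0$. For small $X$ both sides are convergent power series in $j\in\Z_p$. Comparing coefficients gives $p_m(X)=\sum_i(\log\mu_i)^m$. So the $p_m$ are the power sums of the roots of a polynomial $P$ as in Section \ref{sec_lie}, on $\mf g=\mathrm{Lie}(\cG)\otimes C$. The series $E$ is the Taylor series of $T\circ\exp$.

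Any $1+\dim A^2$ of the elements $f(w)$, $w\in F_2$, are algebraically dependent over $k$. The corresponding functions $T(w(x,y))$ on $\Gamma^2$ take values in $K_0$, so they also satisfy a relation over $K_0$. By continuity this relation holds on $\cG^2$, and hence for the Taylor series at the identity. This verifies the hypothesis of Proposition \ref{prop_lie}.

Write $\mf g/\mf n=\mf s\oplus\mf z$, with $\mf s$ semisimple and $\mf z$ central. Choose $M\ge1$ such that the $M\lambda_i$ are integral on all coroots. The multiset of the $\lambda_i$ is stable under the Weyl group. Grouping the $\lambda_i$ by their restrictions to $\mf z$, we see that $\sum_ie^{M\lambda_i}$ is an integer combination of characters of finite-dimensional representations of $\mf s\oplus\mf z$. An invariant series is determined by its restriction to a Cartan subalgebra, so $E(MX)$ is the same combination of characters. Every finite-dimensional representation of $\mf g$ exponentiates on an open subgroup of $\cG$. Therefore $\gamma\mapsto T(\gamma^M)$ is a virtual character of some normal subgroup $\Gamma_1\subset\Gamma$ of finite index $M'$.

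Induce its constituents to $\Gamma$. This gives a representation $\sigma$ of $\Gamma$ over $C$ whose restriction to $\Gamma_1$ has each constituent as a direct summand. Since $\gamma^{M'}\in\Gamma_1$ for all $\gamma\in\Gamma$, each function $\gamma\mapsto T(\gamma^{jMM'})$, $j\ge1$, is a polynomial in the entries of $\sigma(\gamma)$. Now $\mu_1+\dots+\mu_N$ is integral over the ring of symmetric polynomials in the $\mu_i^{MM'}$. So the function $T$ is integral over the algebra generated by the entries of $\sigma$.

It follows that the $n^2$ functions $T(x_iy_j)$ are integral over an algebra with $2n(\dim\sigma)^2$ generators. For large $n$ they are algebraically dependent over $C$, and hence over $K_0$. By Proposition \ref{prop_criterion}, $T$ is representative.

Thus $T$ extends to a regular function on the Zariski closure $G$ of some representation of $\Gamma$ over $K$. By Lemma \ref{lem_reductive}, it is a class function on the reductive group $G/R_u(G)$. Such a function is a linear combination of irreducible characters.
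\end{proof}

\section{Application: Characterizing Lafforgue's Algebras}\label{sec_application}

We apply Theorem \ref{thm_function} to the generic pseudocharacters of $A$, and then use Section \ref{sec_general} to prove Theorem \ref{thm_main}. Afterwards we show what goes wrong when hypotheses are removed.

\subsection{Proof of Theorem \ref{thm_main}}

We need one fact from invariant theory. Let $G\subset GL_M$ be reductive. Then $k[G^n]^{\Ad G}$ is finite over the image of $k[GL_M^n]^{\Ad GL_M}$ by \cite{vinberg}, and the latter algebra is generated by traces of words by \cite{procesi}. Hence:
\begin{equation}\label{eq_vinberg}
k[G^n]^{\Ad G}\text{ is integral over }k[\tr(w):w\in F_n].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\textbf{(b)$\Rightarrow$(a).} The rings $k[G^n]^H$ are normal domains. The group $H$ is reductive, and $G$ embeds $H$-equivariantly as a closed subvariety of a representation $W$ of $H$. So the rings $k[G^n]^H$ are quotients of the rings $k[W^n]^H$, compatibly with substitutions of variables. Finite generation therefore follows from Weyl's polarization theorem, as in \cite[\S2.3]{weidner}. Let $T$ be the character of the sum of the finitely many $H$-twists of a faithful representation of $G$. It is a cyclic character, and $A$ is integral over it by \eqref{eq_vinberg}.

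\smallskip\noindent\textbf{(a)$\Rightarrow$(b).} Let $N$ be the degree of $T$. We use the notation of Section \ref{sec_generic}.

\smallskip\noindent\emph{The generic pseudocharacters are algebraic.} By Theorem \ref{thm_function}, $\Theta^{(r)}_T$ is a matrix coefficient of a representation $\sigma$ of $F_r$ over $\Omega$. Let $f\in A^a$. Since $A$ is integral over $T$, the $n^2$ functions $\Theta^{(r)}_f(\mathbf x_i\mathbf y_j)$ on $F_r^{2an}$ are integral over the algebra generated by the entries of $\sigma^{\pm1}$ in the $2an$ variables. The number of these generators is linear in $n$. So Proposition \ref{prop_criterion} applies, and $\Theta^{(r)}$ is algebraic. By Lemma \ref{lem_connected}, $G_r$ is connected.

\smallskip\noindent\emph{Each $G_r$ is reductive of rank at most $N$.} Work over $\Omega$. Suppose $\iota_r(T)$ is pulled back from $G_r/G'$, where $G'$ is a connected closed normal subgroup. By integrality, each $\iota_r(f_l)$ has a finite orbit under translation by $(G')^a$, and so it is invariant. Since the slices generate $\Omega[G_r]$, this forces $G'=1$.

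By Lemma \ref{lem_reductive}, it follows that $G_r$ is reductive. On a maximal torus $D$ we have $\iota_r(T)=\nu_1+\dots+\nu_N$ for some characters $\nu_i$. The subtorus $D'=(\bigcap\ker\nu_i)^\circ$ is stable under the Weyl group. Hence it is generated by a central torus and the maximal tori of some of the simple factors, so it is a maximal torus of a connected normal subgroup $G'$. The sum $\sum\nu_i$ is a Weyl-invariant function on $D/D'$. It extends to a class function on $G_r/G'$, whose pullback is $\iota_r(T)$. Therefore $G'=1$, which means that
\begin{equation}\label{eq_span}
\nu_1,\dots,\nu_N\text{ span }X^*(D)\otimes\Q .
\end{equation}
So the rank of $G_r$ is at most $N$, and $\dim G_r$ is bounded independently of $r$.

\smallskip\noindent\emph{Descent to $k$.} Proposition \ref{prop_stable} gives an $r$ for which $\iota=\iota_r$ is injective. Write $(G_r)_\Omega=G_\Omega$ with $G$ connected reductive over $k$, and take $D$ to be defined over $k$. The function $\iota(T)$ has integer coefficients on $D$. So it is a virtual character, and it lies in $k[G]$.

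For $f\in A^n$, the function $\iota(f)\in\Omega[G^n]$ is then integral over $k[G^n]^{\Ad G}$. Its values on $G(k)^n$ lie in $k$, so $\iota(f)\in k[G^n]$. Its orbit under conjugation by the connected group $G$ is finite, so it is invariant. We may thus regard $A$ as a subalgebra of $k[G^\bullet]^{\Ad G}$. Its slices generate $k[G]$, because they do so over $\Omega$.

\smallskip\noindent\emph{Identification of $A$.} The $\nu_i^{\pm1}$ are integral over $k[T(x_1^j):j\in\Z]$. By \eqref{eq_span}, so is $k[D]$. Hence every class function on $G$ is integral over $A^1$. By \eqref{eq_vinberg}, $k[G^n]^{\Ad G}$ is integral over $A^n$ for every $n$.

Let $H\supset\Inn(G)$ be the group of automorphisms of $G$ fixing $A$. Each class in $H/\Inn(G)$ has a representative which preserves $D$, and this representative permutes the $\nu_i$. An automorphism which is trivial on $D$ is inner. So \eqref{eq_span} shows that $H/\Inn(G)$ is finite.

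For $n\ge r$, Proposition \ref{prop_fields} applies, since $\rho_r(F_r)$ is dense. It gives
\[
A^n\subset k[G^n]^H\subset\Frac A^n .
\]
The first extension is integral and $A^n$ is normal, so $A^n=k[G^n]^H$. The case $n<r$ follows by setting the extra variables equal to $1$.
\end{proof}

Normality was used only in the last paragraph. Without it, the proof shows that $k[G^n]^H$ is the normalization of $A^n$ for all large $n$.

\begin{cor}\label{cor_bijection}
Let $A$ satisfy condition (a) of Theorem \ref{thm_main}, and let $G$ and $H$ be as in (b). Let $\Gamma$ be any group, and let $K\supset k$ be algebraically closed. Then the $A$-pseudocharacters of $\Gamma$ over $K$ are in natural bijection with the $H(K)$-orbits of semisimple homomorphisms $\Gamma\to G(K)$.
\end{cor}

\begin{proof}
For $A'=k[G^\bullet]^{\Ad G}$ and $H=\Inn(G)$, this is Lafforgue's theorem (\cite[Proposition 11.7]{lafforgue}, \cite[Theorem 4.5]{bhkt}). In general, $A$ is the algebra of invariants of the finite group $\overline H=H/\Inn(G)$ acting on $A'$. So it suffices to show that the extensions to $A'$ of a given $A$-pseudocharacter form one nonempty $\overline H$-orbit.

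For $\Gamma=F_n$, pseudocharacters are $K$-points of $\Spec A^n$, and the assertion is the usual description of a quotient by a finite group. Next let $\Gamma=F_n/R$, and let $\rho:F_n\to G(K)$ be the semisimple homomorphism given by an extension on $F_n$. For $w\in R$, the element $\rho(w)$ has the same image as $1$ in $\Spec A^1$, so it is unipotent. The closure of $\rho(R)$ is then a unipotent normal subgroup of the closure of $\rho(F_n)$, which is reductive. So $\rho(R)=1$, and the assertion holds for $\Gamma$. For arbitrary $\Gamma$, take the inverse limit of these finite orbits over the finitely generated subgroups.
\end{proof}

\subsection{Counterexamples under weaker hypotheses}

\begin{ex}[Finite type]
On $\Z^2$, put $T(j,0)=2^j$, and $T(j,l)=1$ for $l\neq0$. This is a cyclic character of degree $1$. Infinitely many translates of $T-1$ have disjoint supports, so $T$ is not representative. Hence Theorem \ref{thm_function} needs a finiteness hypothesis.
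\end{ex}

\begin{ex}[Quadratic growth]\label{ex_quadratic}
Let $A^n$ be the group algebra of $\mathrm{Sym}^2(F_n^{\mathrm{ab}})$. This FFG-algebra is finitely generated, irreducible and normal, and inner automorphisms act trivially on it. It is integral over the class function $[x_1\cdot x_1]+[x_1\cdot x_1]^{-1}$, and $\dim A^n=n(n+1)/2$. Each $q\in k^\times$ gives a pseudocharacter of $\Z$ which sends $[x_1\cdot x_1]$ to the function $j\mapsto q^{j^2}$. If $q$ is not a root of unity, the translates of this function are linearly independent. So Theorem \ref{thm_growth} fails for quadratic growth. Likewise, Theorems \ref{thm_function} and \ref{thm_main} fail if ``cyclic character'' is weakened to ``class function''.
\end{ex}

\begin{ex}[Irreducibility]
Let $A^n$ be the algebra of $k$-valued functions on the finite set of quadratic forms $Q$ on $F_n^{\mathrm{ab}}\otimes\F_2$, and let $T=(-1)^{Q(x_1)}$. Then $A$ is finitely generated, with generators $T(x_1)$ and $T(x_1x_2)$. It has dimension $0$, and $T(x_1^j)=T^j$. For a nondegenerate form $Q$ on $\F_2^{2n}$, the function $(-1)^Q$ involves all $4^n$ characters of that group. So there is no bound on the rank of $\Theta_T$, and $A$ embeds in no algebra $K[G^\bullet]$. Thus Theorems \ref{thm_main} and \ref{thm_growth} do not extend to reducible $A$, even if $G$ is allowed to be disconnected.
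\end{ex}

\begin{ex}[Virtual characters]
On $G=PGL_2$, the function $T=\tr\circ\Ad-1$ is a cyclic character of degree $2$. By the argument following \eqref{eq_span}, the algebra $k[G^\bullet]^{\Ad G}$ is integral over $T$. But $T$ is not a character, so the word ``virtual'' cannot be removed from Theorem \ref{thm_main}.
\end{ex}

We have not classified the finitely generated irreducible FFG-algebras which satisfy the hypotheses of neither Theorem \ref{thm_main} nor Theorem \ref{thm_growth}. By Corollary \ref{cor_kernel}, their pseudocharacters on finitely generated groups still factor through linear groups. It would be interesting to know whether they are always built from matrix coefficients and exponentials of polynomials, as in Example \ref{ex_quadratic}.

\end{document}
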